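\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\alg}[1]{\begin{center}\fbox{\begin{minipage}{0.92\textwidth}#1\end{minipage}}\end{center}}

\title{When Is the Edge-Cover Bound Optimal\\ for Counting and Sampling Motifs?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a fixed graph with fractional edge-cover number $\rho$. Given degree, neighbor and pair queries and uniform edge samples, the $t$ copies of $H$ in an $m$-edge graph can be approximately counted and sampled in time $O^*(m^\rho/t)$ (Assadi, Kapralov and Khanna, ITCS 19; Fichtenberger, Gao and Peng, ICALP 20). This bound is known to be optimal for cliques and odd cycles, and not for stars. We ask for which $H$ it is optimal.

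We prove a dichotomy that covers every connected $H$ on at least three vertices. It is governed by a decidable condition on the homomorphisms from $H$ to itself. If the condition holds, time $O^*((m^\rho/t)^{1-c})$ suffices on every graph, where $c=c(H)>0$. If it fails, $\Omega(m^\rho/t)$ queries are necessary for all $t\ge m^{\rho-c}$. For all cycles, all cores, and all motifs whose independent sets expand, we also find the exact range of $t$ in which the bound is tight.

The only cycle for which the bound can be beaten is the four-cycle. For it we improve $O^*(m^2/t)$ to $O^*(m/\sqrt t+m^{5/3}/t)$, which is optimal for $t\ge m^{4/3}$. In that range, the amortized edge sampler of Eden, Mossel and Rubinfeld then gives the optimal bound $O^*(n/t^{1/4})$ for $n$-vertex graphs without edge samples.
\end{abstract}

\section{Introduction}

Estimating the number of copies of a small graph $H$, a \emph{motif}, in a large graph $G$ is a central task in the study of sublinear algorithms (e.g., \cite{GRS11,ELRS17,Aliak,ERS20,AKK19,ELRR25}). It is also a main motivation for sampling edges. We consider it in the \emph{augmented model}, which allows uniform vertex, degree, neighbor and pair queries, and uniform edge samples. The same model without edge samples is the \emph{general model}. Throughout, $G$ has $n$ vertices, $m$ edges and $t$ copies of $H$, and $\rho$ is the fractional edge-cover number of $H$. The notation $O^*(\cdot)$ hides factors polynomial in $\log n$ and in $1/\eps$, where $\eps$ is the approximation parameter. All constants may depend on $H$.

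The largest possible value of $t$ is $\Theta(m^\rho)$~\cite{Alon81,FK98,AGM13}. Assadi, Kapralov and Khanna~\cite{AKK19} showed how to estimate $t$ in time $O^*(m^\rho/t)$, and Fichtenberger, Gao and Peng~\cite{FGP20} sample a copy within the same time. We call this the \emph{edge-cover bound}. It has served as the benchmark for later work. Eden, Mossel and Rubinfeld~\cite{EMR21} used their sampler of multiple edges to carry it to the general model, with four-cycles as the example. Eden, Levi, Ron and Rubinfeld~\cite{ELRR25} matched it in the general model for Hamiltonian motifs, up to a necessary additive term.

Whether the benchmark itself is right has been known only in special cases. It is tight for cliques~\cite{ER18} and odd cycles~\cite{AKK19}, and it is not tight for stars~\cite{Aliak}. In this paper we determine the motifs for which it can be polynomially improved.

\subsection{Results}

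We assume throughout that $H=(V_H,E_H)$ is connected and has $k\ge3$ vertices. Every lower bound below holds for counting and for sampling separately, on graphs with $\Theta(m)$ edges and at least $t$ copies.

To motivate the definitions, replace each vertex $v$ of $H$ by a class of $m^{h_v}$ vertices, and each edge $uv$ by $\min\{m,m^{h_u+h_v}\}$ random edges between the two classes. The expected number of copies of $H$ that respect the classes is then $m^{\val(h)}$, for the following function.

\begin{definition}\label{def:profile}
A \emph{profile} is a vector $h\in[0,1]^{V_H}$. The \emph{excess} of an edge is $\ex_h(uv)=\max\{0,h_u+h_v-1\}$, and
\[
\val(h)=\sum_{v\in V_H}h_v-\sum_{uv\in E_H}\ex_h(uv).
\]
The maximum of $\val$ is $\rho$, and a profile that attains it is \emph{optimal}. In an optimal profile the edges of positive excess, called \emph{loose}, form a matching (Lemma~\ref{lem:greedy}). The \emph{blocks} of the profile are its loose edges and the remaining single vertices. A vertex with $h_v=0$ is a \emph{hub}.
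\end{definition}

\begin{definition}\label{def:fold}
Let $B$ be a block of an optimal profile $h$. A \emph{fold away from $B$} is a homomorphism $\psi:H\to H-B$ such that $h\circ\psi$ is optimal and no hub has two preimages. Here $H-B$ is $H$ with the vertices of $B$ deleted. The motif $H$ is \emph{foldable} if every optimal profile has a fold away from each of its blocks that is not a hub.
\end{definition}

Foldability is a sentence of linear real arithmetic, so it is decidable. Stars are foldable. So is every motif in which each vertex has the same neighborhood as some other vertex, such as $C_4$, $K_{3,3}$ or $K_{2,2,2}$ (Claim~\ref{clm:examples}).

\begin{thm}[Dichotomy]\label{thm:main}
For every $H$ there is a constant $c>0$ for which the following holds in the augmented model.
\begin{enumerate}
\item If $H$ is foldable, then on every graph its copies can be counted and sampled in time $O^*\big((m^\rho/t)^{1-c}\big)$.
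\item If $H$ is not foldable, then $\Omega(m^\rho/t)$ queries are necessary whenever $m^{\rho-c}\le t\le m^\rho$.
\end{enumerate}
\end{thm}

For most motifs we can say exactly where the bound is tight. Call $H$ \emph{expanding} if every nonempty independent set $I$ has more than $|I|$ neighbors. Write $H\to F$ if there is a homomorphism from $H$ to $F$. A \emph{core} is a graph with no homomorphism to a proper subgraph. Almost all graphs are cores~\cite{HN04}.

\begin{thm}[The exact range]\label{thm:range}
\leavevmode
\begin{enumerate}
\item Let $H$ be expanding, and set
\[
\kappa=\begin{cases}
1&\text{if $H\not\to H-e$ for some edge $e$,}\\
0&\text{if $H\to H-v$ for every vertex $v$,}\\
1/2&\text{otherwise.}
\end{cases}
\]
For $m^{\rho-\kappa}\le t\le m^\rho$, $\Omega(m^\rho/t)$ queries are necessary. For $t\le m^{\rho-\kappa}$, $O^*\big(m^\kappa(m^{\rho-\kappa}/t)^{1-c}\big)$ queries suffice, where $c=c(H)>0$. When $\kappa<1$ this also bounds the running time.
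\item If $H$ is a core, or a cycle other than $C_4$, then the query complexity is $\Theta^*(\min\{m,m^\rho/t\})$ for all $1\le t\le m^\rho$.
\end{enumerate}
\end{thm}

All three values of $\kappa$ occur: $K_{1,1,1}$, $K_{1,2,2}$ and $K_{2,2,2}$ have $\kappa=1$, $1/2$ and $0$. For the one remaining cycle we obtain a sharp, quadratic improvement.

\begin{thm}[Four-cycles]\label{thm:c4}
In the augmented model, four-cycles can be counted and sampled in time $O^*(m/\sqrt t+m^{5/3}/t)$, and $\Omega(m/\sqrt t)$ queries are necessary. Hence the complexity is $\Theta^*(m/\sqrt t)$ for $t\ge m^{4/3}$.
\end{thm}

This is sublinear once $t$ is polynomially larger than $m^{2/3}$, whereas the edge-cover bound requires $t\gg m$. Some second term is unavoidable, since $\Omega(m)$ queries are needed when $t=\Theta(m^{1/3})$ (Lemma~\ref{lem:lbc4}).

\paragraph{Removing the edge samples.}
We can simulate the edge samples of Theorem~\ref{thm:c4} with the sampler of~\cite{EMR21}. The result matches the $\Omega(n/t^{1/4})$ lower bound for counting of Eden and Rosenbaum~\cite[Theorem 4.1]{ER18}.

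\begin{cor}\label{cor:general}
In the general model, four-cycles can be counted and sampled in time $O^*(n/t^{1/4})$ whenever $t\ge m^{4/3}$.
\end{cor}

The previous bound was $O^*(n/t^{1/4}+m^2/t)$~\cite{ELRR25}. For example, if $G$ has as many edges and four-cycles as $G(n,p)$, with $p\gg n^{-1/2}$, the cost drops from $O^*(1/p^2)$ to $O^*(1/p)$.

\paragraph{What is not settled.}
The constants $c$ that we obtain are small, and we do not find the best exponent for a general foldable motif. For non-foldable motifs outside Theorem~\ref{thm:range} we do not find the full range of tightness. For four-cycles a gap remains when $m^{1/3}<t<m^{4/3}$. Our lower bounds in the augmented model are in terms of $m$ and $t$ only, and use $n=O(m)$ vertices. Finally, our samples are close to uniform in total variation distance, which is weaker than the pointwise guarantees of~\cite{FGP20,EMR21,ELRR25}.

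\subsection{Technical Overview}

Let $K=m^\rho/t$. We group the copies by the approximate degrees of their vertices, and describe degree $m^{1-h_v}$ at $v$ by the profile $h$. If $h$ is far from optimal, then a simple vertex-by-vertex sampler already beats the edge-cover bound. If $h$ is close to an optimal profile, then we can draw the blocks of that profile independently, and the copies form an event of probability at most about $1/K$ in this product space.

We draw all blocks but one, say $B$, and only if they form a copy of $H-B$ do we draw $L$ candidates for $B$. This saves a factor of $L$ under two conditions. The first is that copies of $H-B$ are rare, so that the second stage is seldom paid for. Here we use foldability. If copies of $H-B$ were common, then so would be their blow-ups, and a fold would turn these into more than $t$ copies of $H$. The second condition is that the $L$ candidates seldom give more than one copy. By the Loomis--Whitney inequality, almost every copy satisfies this for some $B$. Different copies need different blocks, and a general lemma combines the resulting procedures without computing which copy needs which.

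The lower bound reverses this argument. If there is no fold away from $B$, then a blow-up of $H-B$ contains few copies of $H$. Adding a $1/K$ fraction of the missing class creates $m^\rho/K$ copies. We make this change without altering the degrees of the vertices that are easy to find, so that each query notices it with probability $O(1/K)$.

For four-cycles we use three stages: a vertex $b$, batches of its neighbors $a,a'$, and batches of candidates for a second common neighbor. The batch sizes depend on a guess of the codegree of $a$ and $a'$. One bound on the Frobenius norm of the codegree matrix controls both the running time and the number of cycles found together.

\subsection{Comparison to Previous Work}

Assadi et al.~\cite{AKK19} prove that their bound is tight for every $H$ in an \emph{edge-colored} version of the problem. Colors prevent folding, and Theorem~\ref{thm:main} shows that folding is exactly what separates the two versions. Biswas, Eden and Rubinfeld~\cite{BER21} is the work closest in aim to ours. They decompose $H$ into odd cycles and stars, and refine the upper bound in terms of the number of copies of each piece in $G$. For every decomposition with an odd cycle, they prove a matching lower bound for \emph{some} motif with that decomposition. Our result applies to each motif individually. It shows that the decomposition does not determine the answer: $C_6$ and $K_{3,3}$ both decompose into three edges, and lie on opposite sides of the dichotomy.

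For four-cycles, the bounds of~\cite{AKK19,FGP20,BER21} are all $O^*(m^2/t)$. Luo et al.~\cite{Luo26} give $O^*(w\sqrt m/t+m/t^{1/4})$ for bipartite graphs with $w$ paths of length two.

Several of our ingredients are borrowed. Extending one partial copy many times is used in~\cite{ELRS17,AKK19} to reduce variance. The blow-up argument is due to Erd\H{o}s~\cite{Erd64}, and blow-ups by fractional independent sets are the extremal graphs of~\cite{FK98}. Our combining lemma adapts the union estimator of Karp, Luby and Madras~\cite{KLM89} and the geometric search of~\cite{ELRS17,ERS20}. Degree-preserving switches are used for lower bounds in~\cite{ELRS17,ER18,AKK19}. The degree threshold $m^{1/3}$ and the counting of codegrees come from algorithms that find and list four-cycles~\cite{AYZ97,AKLS23,JX23}.

\subsection{Further Related Work}

\paragraph{Sampling edges.}
T\v{e}tek and Thorup~\cite{TT22} showed that the sampler of~\cite{EMR21} is essentially optimal. Eden, Narayanan and T\v{e}tek~\cite{ENT23} sample a single, exactly uniform edge in optimal time.

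\paragraph{Joins and streams.}
The analogue of the edge-cover bound holds for general database joins (e.g., \cite{KHFH23}). In multi-pass streams, L\"uderssen, Neumann and Peng~\cite{LNP26} count four-cycles in space $O^*(m/\sqrt t)$. Their algorithm sees every edge, and by Lemma~\ref{lem:lbc4} its bound cannot hold for all $t$ in our model.

\section{Preliminaries}

A \emph{degree query} returns $d(a)$. A \emph{neighbor query} returns a specified entry of the adjacency list of $a$, or $\bot$ if the list is too short. A \emph{pair query} tells whether two vertices are adjacent, and an \emph{edge sample} is a uniformly random oriented edge. We write $\Gamma(a)$ for the neighborhood of $a$.

From now on $m=\sum_a d(a)$ counts oriented edges, and a \emph{copy} is an injective homomorphism $\varphi:H\to G$. These conventions change $m$ and $t$ by known constant factors. With them $t\le m^\rho$~\cite{AGM13}. We assume $m\ge4$, since otherwise $t=0$.

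Algorithms in the augmented model are given $m$ and $\eps$, but not $t$. Arithmetic and draws from standard distributions take unit time. An algorithm \emph{counts} in time $T$ if, with probability at least $1-\eps$, it halts within time $T$ and returns a value in $(1\pm\eps)t$. It \emph{samples} in time $T$ if it halts within time $T$ with probability at least $1-\eps$, and its output is within total variation distance $\eps$ of a uniform copy. When $t=0$ we require only the correct count. Lower bounds are for $\eps=1/10$.

\subsection{Profiles}

A \emph{fractional independent set} is a profile in which every excess is zero. By linear programming duality, $\rho$ is the largest total weight of a fractional independent set. Note that $3/2\le\rho\le k-1$. For a profile $h$ and an ordering $\sigma$ of $V_H$, let
\[
x^\sigma_v=\min\big(\{h_v\}\cup\{1-h_u: u\text{ is a neighbor of $v$ that precedes it}\}\big),
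\qquad
\gr(h)=\min_\sigma\sum_v x^\sigma_v .
\]

\begin{lemma}\label{lem:greedy}
Every $x^\sigma$ is a fractional independent set. Every profile satisfies $\val(h)\le\gr(h)\le\rho$ and $\rho-\val(h)\le k^2(\rho-\gr(h))$. The maximum of $\val$ is $\rho$, and the loose edges of an optimal profile form a matching.
\end{lemma}

\begin{proof}
If $u$ precedes its neighbor $v$, then $x^\sigma_u+x^\sigma_v\le h_u+(1-h_u)$. So $x^\sigma$ is a fractional independent set and $\gr(h)\le\rho$. The \emph{loss} $h_v-x_v^\sigma$ is the largest excess of an edge from $v$ to an earlier vertex, or zero if there is no such edge. Hence $\val(h)\le\gr(h)$. A maximum fractional independent set has value $\rho$, so $\max\val=\rho$.

Let $\theta=\rho-\gr(h)$. We claim that the edges of excess greater than $2\theta$ form a matching. If not, there are three vertices whose three pairs have excesses $\alpha\ge\beta\ge\gamma$ with $\beta>2\theta$, where a non-edge has excess zero. Name them so that $\ex_h(vu)=\alpha$ and $\ex_h(vw)=\beta$, and let $\sigma$ begin with $v,u,w$. The total loss at these vertices is at least $\alpha+\beta$. Change their values in $x^\sigma$ to
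\[
h_v-(\alpha-\beta/2),\qquad h_u-\beta/2,\qquad h_w-\beta/2 .
\]
These values are nonnegative, as the excess of an edge is at most the value of $h$ at either end. On each of the three pairs the losses add up to at least the excess. The constraints with later vertices still hold, since the new values are at most those of $h$. We thus have a fractional independent set of weight at least $\gr(h)+\beta/2>\rho$, a contradiction.

In any ordering, the total loss is at least the total excess of this matching. Therefore $\val(h)\ge\gr(h)-2\theta|E_H|\ge\rho-k^2\theta$. An optimal profile has $\theta=0$, which gives the last statement.
\end{proof}

An end of a loose edge is never a hub, and every optimal profile $h$ satisfies
\begin{equation}\label{eq:blocks}
\rho=\#\{\text{loose edges}\}+\sum_{\text{blocks }\{v\}}h_v .
\end{equation}
Since $\rho>1$, at least two blocks are not hubs.

\begin{lemma}\label{lem:round}
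There is a constant $C=C(H)\ge1$ with the following property. Let $0\le\eta<1/C$ and $Z\subseteq V_H$. If $\gr(h)\ge\rho-\eta$, and $h_v\le\eta$ for all $v\in Z$, then some optimal profile $h^*$ vanishes on $Z$ and has $\|h-h^*\|_1\le C\eta$.
\end{lemma}

\begin{proof}
The function $\val$ is a minimum of finitely many affine functions. So the optimal profiles that vanish on $Z$ are the solutions of a finite system of linear inequalities, which depends only on $H$ and $Z$. By Lemma~\ref{lem:greedy}, $h$ violates each inequality by at most $k^2\eta$. If the system is infeasible, then by compactness every profile violates some inequality by a positive constant, and this is impossible for large $C$. Otherwise we apply Hoffman's theorem~\cite{Hof52}: for a fixed feasible linear system, the distance of a point from the solution set is at most a constant times its largest violation.
\end{proof}

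\begin{claim}\label{clm:examples}
If $H$ is expanding, its only optimal profile is $h\equiv1/2$. If $H$ is a star, or every vertex of $H$ has a twin (another vertex with the same neighborhood), then $H$ is foldable.
\end{claim}

\begin{proof}
The vertices of the polytope of fractional independent sets have entries in $\{0,1/2,1\}$~\cite{NT74}. One with ones on $I_1$ and zeros on $I_0$ has weight $(k+|I_1|-|I_0|)/2$, and $I_0$ contains all neighbors of $I_1$. So for expanding $H$ the unique maximum is the all-$1/2$ vector. If $h$ is optimal, every $x^\sigma$ is a maximum. Putting $v$ first in $\sigma$ gives $h_v=1/2$.

The only optimal profile of a star is $0$ at the center and $1$ at the leaves, and any leaf folds onto another. Finally, let $v,v'$ be twins and let $h$ be optimal. Then $h_v$ and $h_{v'}$ maximize the same function of one variable, so copying either value to the other vertex preserves optimality. If $vu$ were loose, copying $h_v$ to $v'$ would create two loose edges at $u$. So if all vertices have twins, then $h$ is a maximum fractional independent set, and $h_v=1-\max_{uv\in E_H}h_u=h_{v'}$. When $h_v>0$, sending $v$ to $v'$ and fixing the other vertices is a fold away from $\{v\}$.
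\end{proof}

\subsection{Rare events in product spaces}

\begin{lemma}\label{lem:LW}
Let $\mu$ be a product of $\ell\ge2$ finite probability spaces, and let $\Omega$ be an event of positive probability. For $\omega\in\Omega$, let $p_i(\omega)$ be the probability of remaining in $\Omega$ when coordinate $i$ of $\omega$ is redrawn. For $\gamma>0$, let $F$ be the set of $\omega\in\Omega$ with $p_i(\omega)>\gamma$ for all $i$. Then
$\big(\mu(F)/\mu(\Omega)\big)^{\ell-1}\le\mu(\Omega)/\gamma^\ell$.
\end{lemma}

\begin{proof}
Let $F_i$ be the projection of $F$ that forgets coordinate $i$. Its measure is at most $\mu(\Omega)/\gamma$. The Loomis--Whitney inequality for product measures~\cite{LW49,Fin92} states that $\mu(F)^{\ell-1}$ is at most the product of the measures of the $F_i$. This product is at most $(\mu(\Omega)/\gamma)^\ell$.
\end{proof}

\section{Counting and Sampling from Probes}

Each of our algorithms consists of several procedures, and each procedure works well for only some of the copies. This section shows how to combine them.

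\begin{definition}\label{def:probe}
A \emph{probe} is a randomized procedure that returns a list of copies, possibly with repetitions. It has a known \emph{rate} $\pi>0$ and a \emph{domain}, which is a set of copies whose membership can be tested in constant time. It lists only copies in its domain, and it lists each of them $\pi$ times in expectation. Its \emph{price} is its expected running time divided by $\pi$.

For $\varphi$ in the domain, a run \emph{pinned at $\varphi$} is drawn from the distribution in which the probability of each execution is multiplied by $N_\varphi/\pi$. Here $N_\varphi$ is the number of times that the execution lists $\varphi$. We require that the list and the step count of a pinned run can be simulated, given $\varphi$, with constant overhead per step. The \emph{crowding} of $\varphi$ is the expected length of the list in a pinned run, minus one.
\end{definition}

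Every probe below examines some combinations of its random draws, and these combinations are equally likely to produce $\varphi$. To pin a run, choose one combination uniformly, overwrite its draws with the vertices of $\varphi$, and make the other draws as usual. There is no need to locate these vertices in the adjacency lists.

\begin{lemma}\label{lem:combine}
Let $W$ be a known function, which may depend on $m$ and polynomially on $1/\eps$, such that $W(s)/s$ is nonincreasing and at least $1$. Suppose that for every guess $s\in[1/4,m^\rho]$ and every $\eps$ we can set up $r=O^*(1)$ probes such that, if $t\le4s$,
\begin{enumerate}
\item every probe has price at most $W(s)$, and
\item all but $\eps t$ copies lie in the domain of a probe in which their crowding is at most $\eps$.
\end{enumerate}
Then the copies can be counted and sampled in time $O^*(W(t/4)/t)$.
\end{lemma}

Since $\eps$ can be rescaled, it is enough to verify the second condition with $O(\eps)$ in place of $\eps$. The proof uses the following procedure, in which $P_1,\dots,P_r$ are the probes and $\pi_1,\dots,\pi_r$ are their rates.

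\alg{\textbf{Combine}$(s,\eps)$
\begin{enumerate}
\item Let $T=rW(s)/(\eps s)$ and $R=\eps^{-3}\log_2 m$. Cut off every run below after $T$ steps. Call a run \emph{clean} if it finishes and its list has length one.
\item For $i=1,\dots,r$, run $P_i$ independently $n_i=\lceil R/(\pi_is)\rceil$ times. After each clean run, with output $\varphi$:
\begin{enumerate}
\item For every $j<i$ such that $\varphi$ is in the domain of $P_j$, make one run of $P_j$ pinned at $\varphi$.
\item If none of these runs is clean, record $\varphi$ with weight $1/(n_i\pi_i)$.
\end{enumerate}
\item \textbf{Return} the records and their total weight $Y$.
\end{enumerate}}

\begin{proof}
Assume $\eps\le1/100$, and fix a guess $s\ge t/4$. Let $w_i(\varphi)$ be the probability that a run of $P_i$ pinned at $\varphi$ is clean, and let it be zero outside the domain. An ordinary run is clean with output $\varphi$ with probability $\pi_iw_i(\varphi)$. So the expected weight recorded for $\varphi$ is
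\begin{equation}\label{eq:weight}
\sum_i w_i(\varphi)\prod_{j<i}(1-w_j(\varphi))=1-\prod_i(1-w_i(\varphi))\in\big[\max_i w_i(\varphi),\,1\big].
\end{equation}
Let $u_i(\varphi)$ be the probability that the pinned run, if not cut off, has a list of length one but takes more than $T$ steps. Then $\sum_\varphi\pi_iu_i(\varphi)$ is at most the probability that an ordinary run exceeds $T$ steps, which is at most $\pi_iW(s)/T$. Hence $\sum_{i,\varphi}u_i(\varphi)\le\eps s$. If $\varphi$ has crowding at most $\eps$ in $P_i$, then $w_i(\varphi)\ge1-\eps-u_i(\varphi)$. Therefore
\[
t\ge\EX[Y]\ge t-2\eps t-\eps s\ge t-9\eps s .
\]
The variable $Y$ is a sum of independent terms in $[0,s/R]$, so its variance is at most $4s^2/R$. By Chebyshev's inequality, $|Y-t|\le10\eps s$ except with probability $4\eps/\log_2m$.

The ordinary runs of $P_i$ take expected time at most $(n_i-1)\pi_iW(s)+T\le RW(s)/s+T$. In expectation at most $(n_i-1)\pi_it+1\le4R+1$ of them are clean, and each of these leads to $O(rT)$ further steps. So Combine takes expected time $O^*(W(s)/s)$.

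To count, try $s=m^\rho,m^\rho/2,\dots$ and return $Y$ as soon as $Y\ge s$. Return $0$ if $s$ falls below $1/4$. This is correct when $t=0$, so let $t\ge1$. With probability $1-O(\eps)$, all guesses $s\ge t/4$ have $|Y-t|\le10\eps s$. The search then stops no later than the guess in $(t/4,t/2]$, and it cannot stop while $s>2t$. Its answer lies in $(1\pm20\eps)t$. Markov's inequality gives the time bound.

To sample, run Combine again with the final guess, and return a record with probability proportional to its weight. With probability $1-O(\eps)$ we have $Y\ge(1-20\eps)t$. By~\eqref{eq:weight}, the probability that this happens and a given copy is returned is at most $1/((1-20\eps)t)$. The output is thus $O(\eps)$-close to uniform. Rescaling $\eps$ completes the proof.
\end{proof}

\section{The Algorithms}

Throughout this section we fix a guess $s\in[1/4,m^\rho]$ and assume $t\le4s$. The probes themselves depend only on $H,m,s$ and $\eps$.

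\subsection{Foldable motifs}\label{sec:fold}

Define $\tau\in[0,k]$ by $m^\tau=m^\rho/s$. A \emph{type} assigns to each $v\in V_H$ a power of two $D_v\in[1,m]$. A copy has this type if $D_v\le d(\varphi(v))<2D_v$ for all $v$. There are $O(\log^km)$ types, and we build probes for each of them separately. Fix a type, and define its profile $h$ by $D_v=m^{1-h_v}$. The domain of each probe for this type is the set of copies of this type.

To \emph{draw a vertex} $v\in V_H$, sample an edge and let $a$ be its first endpoint. If $D_v\le d(a)<2D_v$, return $a$ with probability $D_v/d(a)$. In all other cases return $\bot$. Each vertex of suitable degree is returned with probability exactly $m^{-h_v}$. To \emph{draw an edge} $uv\in E_H$, sample an edge, and return it if its ends have the degrees prescribed for $u$ and $v$, and $\bot$ otherwise. In either kind of draw, a given vertex of $G$ is assigned to $v$ with probability at most $2m^{-h_v}$.

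\begin{lemma}\label{lem:ordered}
The type has a probe of price $O(m^{\gr(h)})$ in which every crowding is zero.
\end{lemma}

\begin{proof}
Follow an ordering $\sigma$ that attains $\gr(h)$. If $x^\sigma_v=h_v$, draw $v$. Otherwise $x^\sigma_v=1-h_u$ for an earlier neighbor $u$, and we query the adjacency list of the image of $u$ at a uniform index in $\{1,\dots,2D_u\}$. List the resulting map if it is a copy of the type. This takes constant time. All copies of the type are obtained with the same known probability, which is at least $2^{-k}m^{-\gr(h)}$.
\end{proof}

\begin{lemma}\label{lem:fold}
If $H$ is foldable, the conditions of Lemma~\ref{lem:combine} hold with $W(s)=O^*(m^{\rho-c\tau})$ for some $c=c(H)>0$.
\end{lemma}

\begin{proof}
Let $A=\max\{k^k,10kC\}$, with $C$ as in Lemma~\ref{lem:round}. Let $c=A^{-2k-3}$ and $\eta_j=c\tau A^{2j}$. If $\gr(h)\le\rho-\eta_0$ or $m^\tau<16\eps^{-4k}$, the probe of Lemma~\ref{lem:ordered} suffices. Assume that neither holds.

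\smallskip\noindent\emph{Rounding the profile.}
Among the $k+1$ intervals $(\eta_j,\eta_{j+1}]$ with $0\le j\le k$, choose one that contains no $h_v$. Put $\eta=\eta_j$ and $Z=\{v:h_v\le\eta\}$. Then
\begin{equation}\label{eq:scales}
\tau\ge A^3\eta,\qquad\text{and}\qquad h_v\ge A^2\eta\quad\text{for all }v\notin Z .
\end{equation}
Lemma~\ref{lem:round} gives an optimal profile $h^*$ that vanishes on $Z$ and has $\|h-h^*\|_1\le C\eta$. It can be found by a linear program of constant size. By~\eqref{eq:scales}, its hubs are exactly the vertices of $Z$. Blocks now refer to $h^*$. For each block $B$ that is not a hub we use the following probe.

\alg{\textbf{Extend-Block}$(B)$
\begin{enumerate}
\item Draw every block other than $B$ once. If the draws do not form a copy of $H-B$, \textbf{return} the empty list.
\item Draw $B$ independently $L=\lceil m^{A\eta}\rceil$ times. For each draw that completes a copy of $H$, list that copy.
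\end{enumerate}}

By~\eqref{eq:blocks}, the rate is at least $Lm^{-\rho-C\eta}\ge m^{-\rho+c\tau}$. To bound the price, it suffices to show that the expected running time is $O(1)$.

\smallskip\noindent\emph{The second step is rarely reached.}
Fix the images $z$ of the hubs. Let $q$ be the probability that the draws of the remaining blocks other than $B$ form a copy of $H-B$ together with $z$. We show that
\begin{equation}\label{eq:rare}
q=O(m^{-A\eta}),
\end{equation}
so that the expected running time is $O(1+Lm^{-A\eta})=O(1)$.

Draw each of these blocks $k$ times independently. Let $\mathcal E$ be the event that \emph{every} choice of one draw per block forms a copy of $H-B$ with $z$. Applying Jensen's inequality once for each block gives $\Pr[\mathcal E]\ge q^{k^k}$.

Let $\psi$ be a fold of $h^*$ away from $B$. The profile $h'=h^*\circ\psi$ is optimal; number its blocks $1,2,\dots$. On the event $\mathcal E$ we define a map $\varphi:V_H\to V(G)$. Let $w$ lie in block number $i$ of $h'$. If $\psi(w)$ is a hub, let $\varphi(w)=z(\psi(w))$. Otherwise take draw number $i$ of the $h^*$-block that contains $\psi(w)$, and let $\varphi(w)$ be the vertex that it assigns to $\psi(w)$. Note that distinct blocks of $h'$ use independent draws.

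An edge $ww'$ is loose for $h'$ exactly when $\psi(w)\psi(w')$ is loose for $h^*$. In that case $\varphi(w)$ and $\varphi(w')$ are the ends of one sampled edge. Otherwise $\psi(w)\psi(w')$ joins two different blocks of $h^*$, and $\varphi(w),\varphi(w')$ are adjacent by $\mathcal E$. So $\varphi$ is a homomorphism.

Suppose that $\varphi(w)=\varphi(w')$ with $w\ne w'$. By $\mathcal E$, the vertices $\psi(w)$ and $\psi(w')$ lie in the same block of $h^*$. This block is not a hub, since $\psi$ is a fold. Also, $w$ and $w'$ are not adjacent, so they use independent draws. By~\eqref{eq:scales}, these draws give the same vertex with probability at most $2m^{-A^2\eta}$.

Finally, we bound the probability that $\mathcal E$ holds and $\varphi$ equals a given copy. Each loose edge of $h'$ contributes a factor of at most $1/m$. Each block $\{w\}$ of $h'$ with $\psi(w)\notin Z$ contributes at most $2m^{-h_{\psi(w)}}\le2m^{-h'_w+C\eta}$. By~\eqref{eq:blocks} for $h'$, the product is at most $2^km^{-\rho+kC\eta}$. There are at most $4s=4m^{\rho-\tau}$ copies, so
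\[
q^{k^k}\le\Pr[\mathcal E]\le k^2m^{-A^2\eta}+2^{k+2}m^{-\tau+kC\eta}=O(m^{-A^2\eta}).
\]
As $A\ge k^k$, this proves~\eqref{eq:rare}.

\smallskip\noindent\emph{Crowding.}
Let $p_B(\varphi)$ be the probability that redrawing block $B$ of $\varphi$ gives a copy of the type. The crowding of $\varphi$ in Extend-Block$(B)$ is $(L-1)p_B(\varphi)$. It is at most $\eps$ if $p_B(\varphi)\le\gamma$, where $\gamma=\eps m^{-A\eta}$.

Fix $z$ again. Let $\mu$ be the product distribution of the draws of the $\ell\ge2$ blocks that are not hubs. Let $\Omega$ be the event that they form a copy with $z$. All outcomes in $\Omega$ have the same probability, which is at most $m^{-\rho+C\eta}$ by~\eqref{eq:blocks}. Hence $\mu(\Omega)\le4m^{-\tau+C\eta}$, and
\[
\mu(\Omega)/\gamma^\ell\le4\eps^{-k}m^{-\tau+(C+kA)\eta}\le4\eps^{-k}m^{-\tau/2}\le\eps^k .
\]
By Lemma~\ref{lem:LW}, at most an $\eps$ fraction of the copies in $\Omega$ have $p_B>\gamma$ for all $B$. Summing over $z$ and over the types completes the proof.
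\end{proof}

\subsection{Expanding motifs}

When $\kappa=1/2$, copies of $H-v$ may be common, but copies of $H-e$ must be rare. We exploit this by drawing two vertices in batches.

\begin{lemma}\label{lem:half}
Let $H$ be expanding, with $H\to H-e$ for every edge $e$. Let $\tau'=\max\{0,\tau-1/2\}$. The conditions of Lemma~\ref{lem:combine} hold with $W(s)=O^*(m^{\rho-c\tau'})$ for some $c=c(H)>0$.
\end{lemma}

\begin{proof}
Take $A$ as before, and let $c=A^{-3}$, $\eta=c\tau'$ and $L=\lceil m^{A\eta}\rceil$. Fix a type with profile $h$. If $\gr(h)\le\rho-\eta$ or $m^{\tau'}<(4/\eps)^{6k}$, use Lemma~\ref{lem:ordered}. Otherwise, by Lemma~\ref{lem:round} and Claim~\ref{clm:examples}, $h$ is within distance $C\eta$ of $h^*\equiv1/2$. In particular $h_v\ge1/3\ge A^2\eta$, so~\eqref{eq:scales} holds with $Z=\emptyset$. For every two distinct vertices $u,v$ we use the following probe.

\alg{\textbf{Extend-Pair}$(u,v)$
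\begin{enumerate}
\item Draw $u$ and $v$ independently $L$ times each, and every other vertex once.
\item Keep the draws of $u$ that complete a copy of $H-v$, and the draws of $v$ that complete a copy of $H-u$.
\item For every kept draw of $u$ and kept draw of $v$, list the resulting map if it is a copy of $H$.
\end{enumerate}}

Let $H'$ be $H$ with the edge $uv$ removed, if it is present. A map tested in the last step either is a copy of $H'$ or gives $u$ and $v$ the same image. For a fixed pair of draws, the latter has probability at most $m^{-1/3}$. The former has probability $O(m^{-A\eta})$. Indeed, the proof of~\eqref{eq:rare} applies with all $k$ vertices drawn, with $H'$ in place of $H-B$, and with any homomorphism $\psi:H\to H'$, because $h^*\circ\psi=h^*$ and there are no hubs. So the expected running time is $O(L+L^2m^{-A\eta})=O(L)$. The rate is at least $L^2m^{-\rho-C\eta}$, and the price is $O(m^{\rho-\eta})$.

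Let $p_u$, $p_v$ and $p_{uv}$ be the probabilities of obtaining a copy when we redraw $u$, $v$, or both, in $\varphi$. The crowding of $\varphi$ is at most $L(p_u+p_v)+L^2p_{uv}$. Let $\gamma=\eps^2/L^2$, and call $v$ \emph{narrow} for $\varphi$ if $p_v\le\gamma$.

If $\varphi$ has fewer than two narrow vertices, then for some $w$ no vertex other than $w$ is narrow. Fix $w$ and its image, and let $\Omega$ be the event that draws of the other $k-1\ge2$ vertices complete a copy. Then $\mu(\Omega)\le4s\cdot m^{-\rho+1/2+C\eta}=4m^{-\tau'+C\eta}$, and so
\[
\mu(\Omega)/\gamma^{k-1}\le4^{k+1}\eps^{-2k}m^{-\tau'+(C+2kA)\eta}\le4^{k+1}\eps^{-2k}m^{-\tau'/2}\le\eps^k .
\]
By Lemma~\ref{lem:LW}, all but a $k\eps$ fraction of the copies of the type have two narrow vertices.

Now fix $u,v$ and the images of all other vertices. This determines $p_{uv}$. The completions for which $u$ is narrow have total probability at most $\gamma$, as we see by conditioning on the image of $v$. If $p_{uv}>\eps/L^2$, they form at most an $\eps$ fraction of all completions. So all but a $(k+k^2)\eps$ fraction of the copies have narrow vertices $u,v$ with $p_{uv}\le\eps/L^2$. Their crowding in Extend-Pair$(u,v)$ is at most $3\eps$.
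\end{proof}

\subsection{Four-cycles}

We write a copy of $C_4$ as $(a,b,a',b')$, in cyclic order. Let $\lambda(a,a')=|\Gamma(a)\cap\Gamma(a')|$, so that $t=\sum_{a\ne a'}\lambda(a,a')(\lambda(a,a')-1)$. Set
\[
X=\{a:d(a)>m^{1/3}\},\qquad\Lambda=m^{2/3}+2\sqrt s .
\]
Call a copy \emph{light} if $a,b\notin X$, and \emph{heavy} if $a,a'\in X$. Every copy has a rotation that is light or heavy. Let $t(a,b)$ be the number of heavy copies that begin with $a,b$, and let $t(b)=\sum_at(a,b)$.

\begin{claim}\label{clm:frob}
We have $\sum_{a\ne a'\in X}\lambda(a,a')^2\le\Lambda^2$ and $\sum_{a,b}t(a,b)^2\le2\Lambda t$.
\end{claim}

\begin{proof}
For distinct $a,a'\in X$ let $f(a,a')=\max\{0,\lambda(a,a')-1\}$, and let $f=0$ on all other pairs. Then $\sum f^2\le t$. Since $\lambda\le f+1$ on these pairs and $|X|\le m^{2/3}$, the triangle inequality gives $(\sum\lambda^2)^{1/2}\le\sqrt t+|X|\le\Lambda$.

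For $a\in X$ and $b\in\Gamma(a)$ we have $t(a,b)=\sum_{a'\in\Gamma(b)}f(a,a')$. Expanding the square,
\[
\sum_bt(a,b)^2\le\sum_{a'}f(a,a')^2\lambda(a,a')+\sum_{a'\ne a''}f(a,a')f(a,a'')\lambda(a',a'').
\]
By the first bound, each of the two sums is at most $\Lambda\sum_{a'}f(a,a')^2$; for the second sum we use the Cauchy--Schwarz inequality. Now sum over $a$.
\end{proof}

For each power of two $y\in[1,\Lambda]$, let $X_y=\{a\in X:d(a)\ge y\}$. The domain of the next probe consists of the copies with $a,a'\in X_y$.

\alg{\textbf{Sample-Wedges}$(y)$
\begin{enumerate}
\item Let $p=\eps y/\Lambda$ and $q=\eps/y$.
\item Sample an edge, let $b$ be its first endpoint, and let $L=\lceil p\,d(b)\rceil$. Continue with probability $p\,d(b)/L^2$, and otherwise \textbf{return} the empty list.
\item Draw two sequences, each of $L$ independent uniform neighbors of $b$.
\item For every entry $a$ of the first sequence and entry $a'$ of the second that are distinct vertices of $X_y$:
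\begin{enumerate}
\item Take the one of $a,a'$ with smaller degree (or $a$, in a tie), and select each of its neighbors independently with probability $q$.
\item For each selected $b'\ne b$ that is adjacent to both, list $(a,b,a',b')$.
\end{enumerate}
\end{enumerate}}

\begin{lemma}\label{lem:c4}
For $H=C_4$, the conditions of Lemma~\ref{lem:combine} hold with $W(s)=O^*(m\Lambda)$.
\end{lemma}

\begin{proof}
We give probes for the light and the heavy copies, and use each probe in all four rotations. For light copies, sample an edge $(a,b)$ and check that $a,b\notin X$. Query the adjacency lists of $a$ and $b$ at independent uniform indices up to $\lceil m^{1/3}\rceil$, and test whether the answers close a four-cycle. The price is $O(m^{5/3})$ and the crowding is zero.

In Sample-Wedges, each path $(a,b,a')$ with distinct ends in $X_y$ is examined
\[
\frac{d(b)}m\cdot\frac{p\,d(b)}{L^2}\cdot\frac{L^2}{d(b)^2}=\frac pm
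\]
times in expectation. So the rate is $pq/m=\eps^2/(m\Lambda)$. Step 3 takes expected time $O(1)$. We discard entries outside $X_y$ and group equal entries by sorting, so that Step 4 enumerates only the pairs that it examines. The selection is done by geometrically distributed jumps along the adjacency list. As both degrees are at least $y$, one pair takes expected time $O(\min\{d(a),d(a')\}/y)$. By the Cauchy--Schwarz inequality and Claim~\ref{clm:frob}, the expected time of Step 4 is at most a constant times
\[
\frac p{my}\sum_{a\ne a'\in X}\lambda(a,a')\sqrt{d(a)d(a')}\le\frac p{my}\cdot\Lambda m=\eps .
\]
The price is therefore $O^*(m\Lambda)$.

Given a heavy copy $(a,b,a',b')$, take $y$ with $y\le\lambda(a,a')<2y$. Then $y\le\Lambda$ and $a,a'\in X_y$. In a pinned run, the unpinned entries of each sequence contain a given neighbor of $b$ at most $(L-1)/d(b)\le p$ times in expectation. Splitting according to which of the two pinned entries are used, the crowding is at most
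\[
q\lambda(a,a')+pq\big(t(a,b)+t(a',b)\big)+p^2q\,t(b)
\le2\eps+\frac{\eps^2}{\Lambda}\big(t(a,b)+t(a',b)\big)+\frac{\eps^3y}{\Lambda^2}\,t(b).
\]
By Claim~\ref{clm:frob}, at most $2\eps t$ heavy copies have $t(a,b)>\Lambda/\eps$, and the same holds for $t(a',b)$. Since $\sum_bt(b)\le t\le\Lambda^2$, at most $\eps y$ vertices have $t(b)>\Lambda^2/(\eps y)$. For fixed $a,a'$, these are at most an $\eps$ fraction of the $\lambda(a,a')$ choices of $b$, and every choice gives the same number of copies. So all but $5\eps t$ heavy copies have crowding at most $5\eps$.
\end{proof}

\section{Lower Bounds}

In this section $M$ is a large integer, $1\le t\le M^\rho$, and all graphs have $\Theta(M)$ edges and $O(M)$ vertices. We may assume that the bound being proved exceeds a large constant.

\begin{lemma}\label{lem:hide}
Let $G^-$ be a graph with at most $t/10$ copies. Let $G^+$ be a random graph with the same vertex set and the same number of edges, which always has at least $t$ copies. Suppose that each fixed degree, neighbor or pair query has different answers in $G^-$ and $G^+$ with probability at most $\delta$. Then counting and sampling each require at least $0.7/\delta-1$ queries on some graph in the support of $G^+$.
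\end{lemma}

\begin{proof}
Run an algorithm on both graphs with the same coins and vertex samples. For an edge sample, draw a uniform edge of $G^-$ and use it in both runs if it lies in $G^+$. If it does not, give the run on $G^+$ a uniform edge of $G^+$ that is not in $G^-$. The run on $G^-$ is independent of $G^+$, so the two runs diverge within $q$ queries with probability at most $q\delta$.

Suppose that $q$ queries suffice on the support of $G^+$. A counting algorithm halts within $q$ queries with an answer of at least $0.9t$ with probability at least $0.9$ on $G^+$, and at most $0.1$ on $G^-$. So $q\delta\ge0.8$. A sampler, run on $G^+$, returns within $q$ queries a copy that is not a copy in $G^-$ with probability at least $0.7$. The run on $G^-$ returns such a map with probability at most $\delta$, since a particular non-edge of $G^-$ must be an edge of $G^+$. So $(q+1)\delta\ge0.7$.
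\end{proof}

\subsection{Hiding a block}

\begin{lemma}\label{lem:lbblock}
If $H$ is not foldable, then $\Omega(M^\rho/t)$ queries are necessary for $t\ge M^{\rho-c}$, where $c=c(H)>0$. If $H$ is expanding and $H\not\to H-v$ for some $v$, we can take $c=1/2$.
\end{lemma}

\begin{proof}
Let $h$ be an optimal profile that has no fold away from a block $B$, where $B$ is not a hub. Let $Q=M^\rho/(2t)\le M^c$. We require that $c\le h_v$ for $v\in B$, and that $c\le|h_u+h_v-1|$ for every edge $uv$ with $h_u+h_v\ne1$.

\smallskip\noindent\emph{A graph with many copies.}
Build a graph $J$ with a class $U_v$ for each $v\in V_H$. Its size is $\lceil M^{h_v}\rceil$ if $v\notin B$, and $\lceil M^{h_v}/Q\rceil$ if $v\in B$. For an edge $uv$ that is not loose, join $U_u$ and $U_v$ completely. For a loose edge other than $B$, place $M$ edges between the classes, with the degrees on each side as equal as possible. If $B$ is a loose edge, place $\lceil M/Q\rceil$ edges between its classes; there is room by the choice of $c$. Choosing one vertex or edge of $J$ for each block gives a copy of $H$. By~\eqref{eq:blocks} there are at least $M^\rho/Q=2t$ such \emph{standard} copies.

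Let $S$ be the set of ends of the edges $uv$ of $H-B$ with $h_u+h_v\ge1$. Let $J_0$ be the subgraph of $J$ induced by the classes of $S$. It has three properties.
\begin{enumerate}
\item[(a)] For $u\in S$, a vertex of $U_u$ has $\Theta(M^{1-h_u})$ neighbors in $J_0$, and $O(M^{1-h_u}/Q)$ neighbors outside $J_0$.
\item[(b)] Only $O(M/Q)$ edges and vertices of $J$ are not in $J_0$.
\item[(c)] $J_0$ has $O(M^{\rho-c_0})$ copies of $H$, where $c_0>0$ depends only on $H,h,B$.
\end{enumerate}
For (a), each edge $uv$ of $H$ contributes $O(M^{1-h_u})$ neighbors, and the edge that puts $u$ in $S$ contributes $\Omega(M^{1-h_u})$. An edge $uw$ with $w\notin S$ is not loose, and either $w\in B$ or $h_u+h_w\le1-c$. In both cases $|U_w|=O(M^{1-h_u}/Q)$.

For (b), an edge $uw$ of $H$ that is not inside $S$ either meets $B$ or has $h_u+h_w\le1-c$. So it gives $O(M/Q)$ edges of $J$. The classes of $B$ have size $O(M/Q)$, and every other vertex outside $J_0$ lies on one of these edges.

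For (c), sending each vertex of a copy in $J_0$ to its class gives a homomorphism $\psi:H\to H-B$. Hubs have classes of size one, so no hub has two preimages. As $\psi$ is not a fold, $h'=h\circ\psi$ is not optimal, and $\gr(h')<\rho$ by Lemma~\ref{lem:greedy}. We count the copies with this $\psi$ in an ordering that attains $\gr(h')$. A vertex $w$ has $O(M^{h'_w})$ possible images. By (a), it also has $O(M^{1-h'_u})$ possible images for each earlier neighbor $u$. So there are $O(M^{\gr(h')})$ such copies, and there are finitely many $\psi$.

We also require $c<c_0$, so that $J_0$ has at most $t/10$ copies.

\smallskip\noindent\emph{The two graphs.}
Let $G^-$ be the disjoint union of $J_0$, a matching with $M$ edges, and a pool of $M$ isolated vertices. All its copies lie in $J_0$, since $H$ is connected and $k\ge3$. We obtain $G^+$ in three steps.
\begin{enumerate}
\item Place the vertices of $J$ outside $J_0$ on random pool vertices, and add the missing edges of $J$.
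\item Each vertex of $J_0$ marks a uniformly random set of its edges in $J_0$, as many as it has just gained. Delete all marked edges. Each vertex of $J_0$ has now lost at least as many edges as it gained. Restore its degree by joining it to unused random pool vertices. The new edges take the vacated positions in its adjacency list.
\item The number of edges has grown by some amount between $0$ and $O(M/Q)$. Delete that many random edges of the matching.
\end{enumerate}
By (a), each edge of $J_0$ is deleted with probability $O(1/Q)$. By (b), each pool vertex is used, and each matching edge is deleted, with probability $O(1/Q)$. The degrees of the vertices of $J_0$ do not change. So each fixed query changes its answer with probability $O(1/Q)$.

Each standard copy is destroyed with probability $O(1/Q)$, so with probability at least $1/2$ at least $t$ of them survive. Conditioning on this event at most doubles the probabilities above. Lemma~\ref{lem:hide} now gives the bound $\Omega(Q)$.

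For the second statement take $h\equiv1/2$ and $B=\{v\}$. Then $J_0$ has no copies at all, and the only requirement on $c$ is $c\le1/2$.
\end{proof}

\subsection{Hiding edges}

\begin{lemma}\label{lem:lbedge}
Let $H$ be a core, or a cycle other than $C_4$, or an expanding motif with $H\not\to H-e$ for some edge $e$. Then $\Omega(\min\{M,M^\rho/t\})$ queries are necessary.
\end{lemma}

\begin{proof}
In each case $H$ has minimum degree at least two. We choose a maximum fractional independent set $x$ and an edge $e=uv$ with $x_u+x_v=1$. Let $J$ be obtained from $H-e$ by replacing each vertex $w$ with a class $U_w$ of $\lceil M^{x_w}\rceil$ vertices, and each edge with a complete bipartite graph. We claim that the choice can be made so that $J$ has no copy of $H$.

For a core, any choice works, because $H\not\to H-e$. A suitable edge exists, as otherwise $x$ could be increased. This covers odd cycles. For an expanding motif take $x\equiv1/2$ and the given edge. For an even cycle of length at least six, let $x$ alternate between $0$ and $1$. Every cycle of $J$ then lies in a single $K_{2,M}$, and so has length four.

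For every pair $(a,b)\in U_u\times U_v$, attach a new leaf $a'$ to $a$ and a new leaf $b'$ to $b$. The resulting graph $G^-$ still has no copy of $H$. To get $G^+$, choose $j=\lceil t/M^{\rho-1}\rceil\le M$ of these pairs uniformly. For each, replace the edges $aa',bb'$ by $ab,a'b'$, in the same positions of the adjacency lists. Each chosen pair creates at least $M^{\rho-1}$ copies. There are at least $M$ pairs, so Lemma~\ref{lem:hide} applies with $\delta=j/M$.
\end{proof}

\begin{lemma}\label{lem:lbc4}
For $H=C_4$, $\Omega(M/\sqrt t)$ queries are necessary for every $t$, and $\Omega(M)$ queries are necessary for some $t=\Theta(M^{1/3})$.
\end{lemma}

\begin{proof}
Let $G^-$ be a matching with $M$ edges together with $M$ isolated vertices. To get $G^+$, put a clique on $\lceil t^{1/4}\rceil+3$ random isolated vertices, and delete as many random matching edges as were added. Lemma~\ref{lem:hide} applies with $\delta=O(\sqrt t/M)$.

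For the second bound, let $G^-$ be the incidence graph of the projective plane over a field of order $q=\Theta(M^{1/3})$. It has no four-cycle. Choose two edges $a\ell$ and $a'\ell'$ uniformly, subject to the point $a$ not lying on the line $\ell'$ and $a'$ not lying on $\ell$. Replace them by $a\ell'$ and $a'\ell$. In $G^-$ there are $q+1$ edge-disjoint paths of length three from $a$ to $\ell'$, so $G^+$ has at least $q-1$ four-cycles. Here $\delta=O(1/M)$.
\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Lemma~\ref{lem:fold} we have $W(s)/s=O^*((m^\rho/s)^{1-c})$, so Lemma~\ref{lem:combine} gives the first part. The second part is Lemma~\ref{lem:lbblock}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
With high probability $O^*(m)$ edge samples reveal every edge. Together with Lemma~\ref{lem:lbedge} and the edge-cover bound, this proves the second part and the case $\kappa=1$. If $\kappa=0$, then by Claim~\ref{clm:examples} the only optimal profile is $h\equiv1/2$, and every homomorphism $H\to H-v$ is a fold. So Theorem~\ref{thm:main} applies. If $\kappa=1/2$, the lower bound is Lemma~\ref{lem:lbblock}, and the upper bound follows from Lemmas~\ref{lem:half} and~\ref{lem:combine}.
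\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c4}]
Apply Lemma~\ref{lem:combine} to the probes of Lemma~\ref{lem:c4}, for which $W(s)/s=O^*(m/\sqrt s+m^{5/3}/s)$. The lower bound is Lemma~\ref{lem:lbc4}.
\end{proof}

For the general model we use two known results. First, $m$ can be estimated within a factor $1\pm\eps$ in expected time $O^*(n/\sqrt m)$~\cite{GR08}. The second is the following.

\begin{thm}[\cite{EMR21}, restated]\label{thm:EMR}
For every $x\ge1$ there is a preprocessing procedure in the general model that succeeds with probability $1-\delta$ and takes expected time $O^*(n^2/(mx)+n/\sqrt m)\cdot\mathrm{polylog}(1/\delta)$. After it succeeds, independent edges can be sampled in expected time $O(x/\eps)$ each, with every edge having probability $(1\pm\eps)/m$.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Let $d=m/n$. By convexity, the Cauchy--Schwarz inequality, and the first argument of Claim~\ref{clm:frob} applied to all vertices,
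\[
nd(d-1)\le\sum_{a\ne a'}\lambda(a,a')\le n(n+\sqrt t).
\]
So either $d=O(\sqrt n)$, which gives $d=O(m^{1/3})$, or $d=O(t^{1/4})$. As $t\ge m^{4/3}$, we have $d=O(t^{1/4})$ in both cases.

Compute an estimate in $[m,(1+\eps)m]$, and run the algorithm of Theorem~\ref{thm:c4} with it in place of $m$. For each guess $s$, supply the edge samples by Theorem~\ref{thm:EMR}, with $\delta=\eps/\log_2m$ and $x=\max\{1,ns^{1/4}/m\}$. For $s\ge t/4$ we have $x=\Theta(ns^{1/4}/m)$. Since $s=O(m^2)$, the guess costs
\[
O^*\Big(\frac{n^2}{mx}+\frac n{\sqrt m}+x\cdot\frac m{\sqrt s}\Big)=O^*\big(n/s^{1/4}\big).
\]
Each probe of Lemma~\ref{lem:c4} uses a single edge sample, and pinning fixes the part of it that is used. So the pinned runs are unaffected by the bias. The expected number of steps, and the expected number of times that each copy is listed, change by factors of $1\pm O(\eps)$. The same is then true of the expected weight~\eqref{eq:weight}, and the rest of the proof of Lemma~\ref{lem:combine} goes through with larger constants.
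\end{proof}

\end{document}
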